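\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Condition}

\numberwithin{equation}{section}

\title[A short proof of the CLT for band matrices]{A short proof of the CLT for non-Hermitian random band matrices with variance profiles}
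\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jana's central limit theorem for the linear eigenvalue statistics of non-Hermitian random band matrices with a variance profile. A direct count of cumulants settles polynomial test functions. One estimate on closed walks then controls both the tail of the Taylor series and the spectral radius. The proof needs less than the original hypotheses: the test functions are analytic near the closed unit disc, the entries are sub-exponential with no density or Poincar\'e inequality, and the bandwidth grows faster than $\log^{2}n$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the fluctuations of the spectrum of a non-Hermitian random band matrix. An $n\times n$ matrix $M$ with eigenvalues $\lambda_{1}(M),\ldots,\lambda_{n}(M)$ has the empirical spectral measure $\mu_{M}=\frac{1}{n}\sum_{i}\delta_{\lambda_{i}(M)}$. For i.i.d.\ centered entries normalized to have variance $1/n$, this measure tends to the uniform law on the unit disc \cite{TV}, under which an analytic function $f$ has mean $f(0)$. The fluctuations around this limit are measured by the centered linear eigenvalue statistic
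\begin{align*}
\CL_{f}^{\Delta}(M):=\sum_{i=1}^{n}f(\lambda_{i}(M))-nf(0).
\end{align*}

For full matrices with i.i.d.\ complex entries and analytic $f$, a central limit theorem (CLT) was proved by Rider and Silverstein \cite{RS}; see \cite{NP, EJ, CES} for later developments. Polynomial statistics of matrices with a variance profile were treated in \cite{AJS}. Jana \cite[Theorem 3.2]{Jana} considered band matrices with $c_{n}\geq\log^{3}n$ diagonals and a variance profile, proved that $\sqrt{c_{n}/n}\,\CL_{f}^{\Delta}(M)$ is asymptotically Gaussian for analytic $f$, and found the covariance. That proof combines the norm bound of Bandeira and van Handel \cite{BvH}, concentration from the Poincar\'e inequality, a martingale CLT for the resolvent, tightness of the resolvent process, and a separate moment calculation for the variance.

We know of no other proof that covers all these bandwidths. When $c_{n}$ is proportional to $n$, one can instead use the convergence of the characteristic polynomial, proved in \cite{BCG} and extended to variance profiles by Hachem and Louvaris \cite{HL}. The hypotheses of \cite{HL} force the matrix of variances to have bounded trace, whereas for a band matrix this trace is in general of order $n/c_{n}$.

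Our contribution is an elementary proof of the whole theorem, which takes no result of random matrix theory as an input. We expand $\CL_{f}^{\Delta}(M)=\sum_{l\geq1}a_{l}\tr M^{l}$. Finitely many traces are asymptotically Gaussian because only a cycle covered twice contributes to their cumulants. The rest of the series is controlled by Lemma \ref{lem: walks}, which counts closed walks that use each of their directed edges at least twice. In its proof the steps of a walk are sorted into new, repeated and exceptional ones. A repeated step is determined by the past, and it never follows a new step. These two observations give the sharp exponential rate, and with it the theorem for test functions analytic near the closed unit disc.

Several of the ideas are borrowed. Sorting the steps of a walk into three types goes back to F\"uredi and Koml\'os \cite{FK}, and Sinai and Soshnikov \cite{SS} reached analytic statistics of Wigner matrices through traces of high powers. The count for fixed powers is of the kind used by Anderson and Zeitouni \cite{AZ}; for non-Hermitian versions see \cite{NP, BCG, HL}. The variance calculation follows \cite[Section 5]{Jana}. Bounds on the spectral radius by counting directed walks appear in \cite{Geman, BY, BCCT, BBK}, and we take from \cite{BCCT} the device of closing two paths by a doubled edge. The bound on the spectral radius that we need is a known result of Han \cite{Han}. We do not invoke it, since it follows from Lemma \ref{lem: walks} in a few lines.

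Section \ref{sec: prelim} describes the model, and Section \ref{sec: main} states the theorem. The proof is in Section \ref{sec: proof}, except for the evaluation of the covariance, which is in Section \ref{sec: variance}. Appendix \ref{sec: appendix} checks that the hypotheses of \cite{Jana} imply ours.

\section{Preliminaries and notations}\label{sec: prelim}

The dependence on $n$ is usually suppressed, and $n$ is always taken sufficiently large. We write
\begin{align*}
&\D_{r}:=\{z\in\C:|z|\leq r\},\qquad \rad(M):=\max_{i}|\lambda_{i}(M)|,\\
&\CN_{d}(0,\Sigma,\Upsilon):=\text{the law of a centered Gaussian $Z\in\C^{d}$ with $\E[Z_{i}\overline{Z_{j}}]=\Sigma_{ij}$, $\E[Z_{i}Z_{j}]=\Upsilon_{ij}$}.
\end{align*}
A \emph{walk} of length $l$ is a sequence $\gamma=(i_{0},\ldots,i_{l})$ of vertices in $\{1,\ldots,n\}$. It is \emph{closed} if $i_{l}=i_{0}$. Its $t$th step traverses the \emph{edge} $(i_{t-1},i_{t})$; edges are directed and may be loops. For $M=(m_{ij})$ we put $m_{\gamma}=\prod_{t=1}^{l}m_{i_{t-1}i_{t}}$, so that $\tr M^{l}$ is the sum of $m_{\gamma}$ over the closed walks of length $l$.

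\begin{dfn}[Band matrix with a variance profile, \cite{Jana}]\label{dfn: band}
Let $w:\R\to[0,\infty)$ be bounded and piecewise continuous, continuous at $0$, and zero outside $[-1/2,1/2]$, with $\int w=1$. Put $w_{0}=w$. For $\nu\in(0,1]$, let $w_{\nu}$ be the $1/\nu$ periodic function that equals $w$ on $[-\frac{1}{2\nu},\frac{1}{2\nu})$. Let the bandwidth $b_{n}$ tend to infinity, put $c=c_{n}=2b_{n}+1$, and suppose that $c_{n}/n\to\nu\in[0,1]$. Given random variables $x_{ij}$, define $M=(m_{ij})$ and $S=(s_{ij})$ by
\begin{align*}
m_{ij}=\sqrt{s_{ij}}\,x_{ij},\qquad s_{ij}=\frac{1}{c}\,w_{\nu}\Big(\frac{i-j}{c}\Big),\qquad 1\leq i,j\leq n.
\end{align*}
This band matrix is periodic if $\nu>0$ and non-periodic if $\nu=0$. For $\nu=0$ we also allow the periodic version, in which $s_{ij}=c^{-1}\sum_{k=-1}^{1}w((i-j+kn)/c)$.
\end{dfn}

In every case,
\begin{align}\label{eqn: S}
\max_{i,j}s_{ij}=O(1/c),\qquad \max_{i}\sum_{j}s_{ij}\leq1+o(1),
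\end{align}
and each row and column of $S$ has $O(c)$ non-zero entries. The second bound holds because a row sum is a Riemann sum of mesh $1/c$, for $w_{\nu}$ over an interval of length $n/c\to1/\nu$ if $\nu>0$, and for $w$ over all or part of its support if $\nu=0$.

We denote by $w_{\nu}^{(l)}$ the $l$ fold convolution of $w_{\nu}$ with respect to Lebesgue measure, taken on $\R/\nu^{-1}\Z$ if $\nu>0$ and on $\R$ if $\nu=0$. Note that $0\leq w_{\nu}^{(l)}\leq\sup w$. The Fourier transforms are
\begin{align*}
\hat{w}_{0}(t)=\int_{-1/2}^{1/2}w(x)e^{2\pi itx}\,dx\quad(t\in\R),\qquad \hat{w}_{\nu}(k)=\hat{w}_{0}(\nu k)\quad(k\in\Z,\ \nu>0).
\end{align*}

\section{Main result}\label{sec: main}

\begin{con}\label{con: main}
For each $n$ the complex random variables $x_{ij}$, $1\leq i,j\leq n$, are independent, and the following hold for all $i,j,n$.
\begin{enumerate}[(i)]
\item $\E[x_{ij}]=0$ and $\E[|x_{ij}|^{2}]=1$.
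\item $\E[|x_{ij}|^{k}]\leq(C_{0}k)^{k}$ for all $k\geq2$, with a fixed constant $C_{0}\geq1$.
\item At least one of the following holds:
\begin{enumerate}[(a)]
\item $c_{n}/\log^{2}n\to\infty$, and $\E[x_{ij}^{k}]=0$ for all $k\geq1$;
\item $\nu>0$, and $\E[x_{ij}^{2}]=0$.
\end{enumerate}
\end{enumerate}
\end{con}

\begin{thm}\label{thm: main}
Let $M$ be as in Definition \ref{dfn: band}, and assume Condition \ref{con: main}. Let $f_{1},\ldots,f_{d}:\C\to\C$ be Borel functions that are analytic in a neighborhood of $\D_{1}$, with Taylor series $f_{i}(z)=\sum_{l\geq0}a_{il}z^{l}$. Then
\begin{align*}
\sqrt{\frac{c_{n}}{n}}\big(\CL_{f_{1}}^{\Delta}(M),\ldots,\CL_{f_{d}}^{\Delta}(M)\big)\stackrel{d}{\to}\CN_{d}(0,\Sigma,0),
\end{align*}
where
\begin{align}\label{eqn: Sigma series}
\Sigma_{ij}=\sum_{l\geq1}l\,w_{\nu}^{(l)}(0)\,a_{il}\overline{a_{jl}}.
\end{align}
Equivalently,
\begin{align}\label{eqn: Sigma contour}
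\Sigma_{ij}=\begin{cases}
\displaystyle-\frac{\nu}{4\pi^{2}}\sum_{k\in\Z}\oint\!\!\oint\frac{f_{i}(z)\overline{f_{j}(\eta)}\,\hat{w}_{\nu}(k)}{(z\bar{\eta}-\hat{w}_{\nu}(k))^{2}}\,dz\,d\bar{\eta}&\text{if }\nu\in(0,1],\\[3ex]
\displaystyle-\frac{1}{4\pi^{2}}\int_{\R}\oint\!\!\oint\frac{f_{i}(z)\overline{f_{j}(\eta)}\,\hat{w}_{0}(t)}{(z\bar{\eta}-\hat{w}_{0}(t))^{2}}\,dz\,d\bar{\eta}\,dt&\text{if }\nu=0.
\end{cases}
\end{align}
\end{thm}

This contains \cite[Theorem 3.2]{Jana}. There the $x_{ij}$ are i.i.d., have a bounded density, and satisfy a Poincar\'e inequality with a fixed constant, which implies (ii) by Lemma \ref{lem: poincare}. In case (a) it is assumed there that $c_{n}\geq\log^{3}n$. The test functions there are analytic on $\D_{\rho+\tau}$, where $\tau>0$ and $\rho\geq1$ is an almost sure asymptotic bound for the operator norm of $M$.

\begin{rem}\label{rem: conventions}
Formula \eqref{eqn: Sigma contour} is the form given in \cite{Jana}, and it is read as follows. The variables $z$ and $\bar{\eta}$ run counterclockwise around the unit circle, enlarged slightly to avoid the pole at $z\bar{\eta}=1$, as in \cite[Remark 4.2]{Jana}. The sum over $k$ and the integral over $t$ need not converge absolutely, even for a constant profile. We take them in Fej\'er's sense: insert the factor $(1-|k|/N)_{+}$ or $(1-|t|/N)_{+}$ and let $N\to\infty$. This agrees with the limit of the symmetric partial sums or integrals whenever that limit exists.
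\end{rem}

The following consequences, all noted in \cite{Jana}, can be read off from \eqref{eqn: Sigma series}.
\begin{enumerate}[(I)]
\item If $\nu=1$ and $w=1$ on $[-1/2,1/2]$, then $w_{1}^{(l)}\equiv1$. Thus $\Sigma_{ij}=\frac{1}{\pi}\int_{\D_{1}}f_{i}'\overline{f_{j}'}$, the covariance of \cite{RS}.
\item For the same $w$ and $\nu=0$, the limiting variance for $f(z)=z^{l}$ is $\frac{l}{\pi}\int_{\R}(\frac{\sin t}{t})^{l}\,dt$.
\item For any $w$ we have $w_{\nu}^{(l)}(0)=w_{0}^{(l)}(0)$ once $\nu<2/l$. By dominated convergence, $\Sigma$ is continuous at $\nu=0$.
\end{enumerate}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

In both cases of Condition \ref{con: main}(iii) we have $c_{n}/\log^{2}n\to\infty$. We can therefore fix integers $\ell_{n}$ with
\begin{align}\label{eqn: ell}
\ell_{n}/\log n\to\infty,\qquad \ell_{n}/\sqrt{c_{n}}\to0.
\end{align}
Put $Y_{l}=\sqrt{c/n}\,\tr M^{l}$. We first reduce the theorem to the following proposition.

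\begin{prop}\label{prop: main}
Let $Z_{1},Z_{2},\ldots$ be independent, with $Z_{l}\sim\CN_{1}(0,l\,w_{\nu}^{(l)}(0),0)$. For every $p\geq1$ and $r>1$,
\begin{align}
&(Y_{1},\ldots,Y_{p})\stackrel{d}{\to}(Z_{1},\ldots,Z_{p}),\label{eqn: fixed powers}\\
&\E[|Y_{l}|^{2}]\leq Cr^{2l}\quad\text{for }1\leq l\leq\ell_{n},\label{eqn: second moment}\\
&\Pb(\rad(M)>r)\to0,\label{eqn: radius}
\end{align}
where $C$ depends on $r$ but not on $l$ or $n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $1<r<r'$ such that all the $f_{i}$ are analytic near $\D_{r'}$, and put $\theta=r/r'<1$. Then $|a_{il}|r^{l}=O(\theta^{l})$. By \eqref{eqn: radius} we may work on the event $\{\rad(M)\leq r\}$, where
\begin{align*}
\sqrt{\frac{c}{n}}\,\CL_{f_{i}}^{\Delta}(M)=\sum_{1\leq l\leq p}a_{il}Y_{l}+\sum_{p<l\leq\ell_{n}}a_{il}Y_{l}+\sum_{l>\ell_{n}}a_{il}Y_{l}.
\end{align*}
On this event $|\tr M^{l}|\leq nr^{l}$, so the last sum is $O(n\theta^{\ell_{n}})$, which tends to $0$ by \eqref{eqn: ell}. By \eqref{eqn: second moment}, the middle sum has $L^{2}$ norm $O(\theta^{p})$ uniformly in $n$. By \eqref{eqn: fixed powers}, the first sum converges in distribution to $\sum_{l=1}^{p}a_{il}Z_{l}$, jointly in $i$. Letting $n\to\infty$ and then $p\to\infty$, we obtain the limit $(\sum_{l\geq1}a_{il}Z_{l})_{i\leq d}$. Its law is $\CN_{d}(0,\Sigma,0)$ with $\Sigma$ as in \eqref{eqn: Sigma series}. The form \eqref{eqn: Sigma contour} is derived in Section \ref{subsec: kernel}.
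\end{proof}

\subsection{Proof of \eqref{eqn: fixed powers}}

By the method of moments, it suffices to show that the joint cumulants of the $Y_{l}$ and $\overline{Y_{l}}$ converge to those of the $Z_{l}$ and $\overline{Z_{l}}$. Fix $l_{1},\ldots,l_{q}\geq1$ with sum $L$, and let each $\#_{a}$ stand for either complex conjugation or nothing. The joint cumulant $\kappa$ is multilinear, so
\begin{align}\label{eqn: cumulant}
\kappa\big(Y_{l_{1}}^{\#_{1}},\ldots,Y_{l_{q}}^{\#_{q}}\big)=\Big(\frac{c}{n}\Big)^{q/2}\sum_{\gamma_{1},\ldots,\gamma_{q}}\kappa\big(m_{\gamma_{1}}^{\#_{1}},\ldots,m_{\gamma_{q}}^{\#_{q}}\big),
\end{align}
where $\gamma_{a}$ runs over the closed walks of length $l_{a}$. If $q=1$ and (iii)(a) holds, every term is zero. We may thus assume that $q\geq2$ or $\nu>0$, so that $(c/n)^{q/2-1}=O(1)$.

Let $G$ be the directed graph formed by $\gamma_{1},\ldots,\gamma_{q}$, and let $v$ be its number of vertices. Each cumulant on the right of \eqref{eqn: cumulant} is $O(c^{-L/2})$. It vanishes if $G$ is disconnected, by independence. It also vanishes if an edge $e$ of $G$ has $s_{e}=0$ or is traversed only once in total, since then every product in the moment--cumulant formula has a zero factor. In the remaining terms each vertex is left at least twice, so $2v\leq L$. There are $O(nc^{v-1})$ such terms with $v$ vertices, as one sees by fixing which indices coincide and choosing the vertices along a spanning tree of $G$. Their contribution to \eqref{eqn: cumulant} is
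\begin{align*}
O\big((c/n)^{q/2-1}c^{\,v-L/2}\big),
\end{align*}
which tends to zero unless $2v=L$.

If $2v=L$, each vertex has one outgoing and one incoming edge, and each edge is traversed exactly twice. So $G$ is a single directed cycle, and the walks go around it twice in total. This is impossible for $q\geq3$. For $q=1$ the term is zero, because $\E[x_{ij}^{2}]=0$. For $q=2$ we must have $l_{1}=l_{2}=v$, and $\gamma_{2}$ is one of the $v$ rotations of $\gamma_{1}$. The term is then $\prod_{e\in G}s_{e}$ if exactly one of the two variables is conjugated, and zero otherwise.

Hence all cumulants tend to zero, except for
\begin{align*}
\kappa(Y_{l},\overline{Y_{l}})=l\,\frac{c}{n}\tr S^{l}+o(1).
\end{align*}
Here we used that closed walks with fewer than $l$ vertices contribute only $O(nc^{-2})$ to $\tr S^{l}$. A Riemann sum calculation, given in Section \ref{sec: variance}, shows that
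\begin{align}\label{eqn: trace S}
\frac{c}{n}\tr S^{l}\to w_{\nu}^{(l)}(0).
\end{align}
This proves \eqref{eqn: fixed powers}.\qed

\subsection{Counting closed walks}

By Condition \ref{con: main}(i, ii) and $k^{k}\leq e^{k}k!$, there is a constant $K\geq1$ such that $\E[|x_{ij}|^{k}]\leq(k-1)!\,K^{k-2}$ for all $k\geq2$. Put
\begin{align*}
\tilde{s}_{ij}=s_{ij}+n^{-2},\qquad \eps=K\max_{i,j}\sqrt{\tilde{s}_{ij}},\qquad \sigma=\max\Big\{1,\ \max_{i}\sum_{j}\tilde{s}_{ij}\Big\}.
\end{align*}
The term $n^{-2}$ will allow us to use an edge outside the band in Section \ref{subsec: radius}. By \eqref{eqn: S}, $\eps=O(c^{-1/2})$ and $\sigma\to1$. For an edge $e$ define
\begin{align*}
\phi_{e}(0)=1,\qquad\phi_{e}(1)=0,\qquad\phi_{e}(k)=(k-1)!\,\tilde{s}_{e}\,\eps^{k-2}\quad(k\geq2).
\end{align*}
A walk, or a pair of walks, that traverses each edge $e$ a total of $k_{e}$ times is given the weight $W=\prod_{e}\phi_{e}(k_{e})$. Since the entries are independent and centered,
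\begin{align}\label{eqn: domination}
|\E[m_{\gamma}]|\leq W(\gamma),\qquad|\E[m_{\gamma}\overline{m_{\gamma'}}]|\leq W(\gamma,\gamma').
\end{align}
Let $T_{L}$ be the sum of $W(\gamma)$ over all closed walks $\gamma$ of length $L$.

\begin{lem}\label{lem: walks}
For every $L\geq1$,
\begin{align}\label{eqn: walks}
T_{L}\leq2n\eps^{2}L^{2}\Big(\sigma\exp\sqrt{2L\eps}\Big)^{L}.
\end{align}
Consequently, for every $r>1$ there is a constant $C$ such that, for all large $n$,
\begin{align}\label{eqn: walks simple}
T_{L}\leq C\,\frac{n}{c}\,r^{L/2}\qquad\text{for }1\leq L\leq2\ell_{n}+2.
\end{align}
\end{lem}

\begin{proof}
Give each step of a walk $(i_{0},\ldots,i_{L})$ a letter and a cost. A step along the edge $e$ is
\begin{itemize}
\item[$\sN$] (new) if it arrives at a vertex not visited before; its cost is $\tilde{s}_{e}$;
\item[$\sR$] (repeated) if it is the second traversal of $e$, and $e$ is the edge by which the walk first left the initial vertex of $e$; its cost is $1$;
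\item[$\sX$] (exceptional) otherwise; its cost is $\max\{u,1\}$, where $u$ is the number of earlier traversals of $e$.
\end{itemize}
The letter and the cost of the $t$th step depend only on $i_{0},\ldots,i_{t}$.

Let $\gamma$ be a closed walk of length $L$ with $v$ vertices and $W(\gamma)\neq0$. Every vertex has a first exit edge, and this edge is traversed at least twice. So $L\geq2v$, and there are exactly $v$ letters $\sR$. There are $v-1$ letters $\sN$, and hence the number of letters $\sX$ is
\begin{align*}
h=L-2v+1\geq1.
\end{align*}

\emph{The number of words.} An $\sR$ step starts from a vertex that has been left before. So it is not the first step, and it does not directly follow an $\sN$ step. The last step returns to $i_{0}$, so it is not $\sN$. The word of $\gamma$ therefore has the form
\begin{align*}
(\sN^{*}\,\sX\,\sR^{*})(\sN^{*}\,\sX\,\sR^{*})\cdots(\sN^{*}\,\sX\,\sR^{*}),
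\end{align*}
with $h$ brackets, where the stars are $2h$ non-negative exponents with sum $L-h$. The number of such words is
\begin{align}\label{eqn: words}
\binom{L+h-1}{2h-1}=\frac{L\prod_{j=1}^{h-1}(L^{2}-j^{2})}{(2h-1)!}\leq\frac{L^{2h-1}}{(2h-1)!}.
\end{align}

\emph{The weight of the walks with a given word.} The third and later traversals of an edge are $\sX$ steps, so the costs of the $\sX$ steps multiply to $\prod_{e\in\gamma}(k_{e}-1)!$. The $\sN$ steps use $v-1$ distinct edges. On the other edges of $\gamma$ we use $\tilde{s}_{e}\leq\eps^{2}$. Since $L-2(v-1)=h+1$, this gives
\begin{align*}
W(\gamma)\leq\eps^{h+1}\prod_{t=1}^{L}(\text{cost of step }t).
\end{align*}
Now fix the word and $i_{0},\ldots,i_{t-1}$, and sum the cost of step $t$ over those $i_{t}$ that produce the prescribed letter. For $\sN$ the sum is at most $\sigma$. For $\sR$ it is at most $1$, since there is at most one choice. For $\sX$ it is at most $2L$, since $i_{t}$ is one of at most $L$ visited vertices and the corresponding values of $u$ add up to at most $L$. Summing over $i_{L},i_{L-1},\ldots,i_{0}$ in this order, we find that the closed walks with the given word have total weight at most $n\eps^{h+1}\sigma^{L}(2L)^{h}$.

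Together with \eqref{eqn: words}, this yields
\begin{align*}
T_{L}\leq n\eps\sigma^{L}\sum_{h\geq1}\frac{(2L\eps)^{h}L^{2h-1}}{(2h-1)!}
=2n\eps^{2}L^{2}\sigma^{L}\sum_{h\geq1}\frac{(L\sqrt{2L\eps})^{2h-2}}{(2h-1)!},
\end{align*}
and \eqref{eqn: walks} follows. Finally, $\ell_{n}\eps\to0$ by \eqref{eqn: ell}. So for large $n$ we have $\sigma\exp\sqrt{2L\eps}\leq r^{1/4}$ for all $L\leq2\ell_{n}+2$. As $L^{2}=O(r^{L/4})$ and $\eps^{2}=O(1/c)$, we obtain \eqref{eqn: walks simple}.
\end{proof}

\subsection{Proof of \eqref{eqn: second moment}}

Write $\E[|\tr M^{l}|^{2}]=\sum\E[m_{\gamma}\overline{m_{\gamma'}}]$, the sum being over pairs of closed walks of length $l$. If $\gamma$ and $\gamma'$ share a vertex, rotate both so that they start there, and concatenate them. The result is a closed walk of length $2l$ and weight $W(\gamma,\gamma')$, and it arises from at most $l^{2}$ pairs. By \eqref{eqn: domination} and \eqref{eqn: walks simple}, these pairs contribute at most $l^{2}T_{2l}\leq C(n/c)\,l^{2}r^{l}$ in absolute value.

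If $\gamma$ and $\gamma'$ share no vertex, then $m_{\gamma}$ and $m_{\gamma'}$ are independent. Under (iii)(a) such pairs contribute nothing. Under (iii)(b) they contribute at most $T_{l}^{2}\leq C^{2}(n/c)^{2}r^{l}$, and $n/c$ is bounded. Multiplying by $c/n$ and using $l^{2}=O(r^{l})$, we get \eqref{eqn: second moment}.\qed

\subsection{Proof of \eqref{eqn: radius}}\label{subsec: radius}

Take $l=\ell_{n}$. The spectral radius of $M^{l}$ is at most its Hilbert--Schmidt norm, so by \eqref{eqn: domination},
\begin{align*}
\E[\rad(M)^{2l}]\leq\sum_{i,j}\E[|(M^{l})_{ij}|^{2}]\leq\sum_{i,j}\sum_{\gamma,\gamma'}W(\gamma,\gamma'),
\end{align*}
where $\gamma,\gamma'$ run over the walks of length $l$ from $i$ to $j$. Follow $\gamma$, the edge $(j,i)$, $\gamma'$, and $(j,i)$ again. This is a closed walk of length $2l+2$, and it determines the pair $(\gamma,\gamma')$. Its weight is at least $n^{-2}W(\gamma,\gamma')$, because $\phi_{e}(k+2)\geq\tilde{s}_{e}\phi_{e}(k)\geq n^{-2}\phi_{e}(k)$ for all $k\geq0$. Hence $\E[\rad(M)^{2l}]\leq n^{2}T_{2l+2}$. By Markov's inequality, \eqref{eqn: walks simple} and \eqref{eqn: ell},
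\begin{align*}
\Pb(\rad(M)>r)\leq r^{-2l}n^{2}T_{2l+2}\leq Cn^{3}r^{1-\ell_{n}}\to0.
\end{align*}
This proves \eqref{eqn: radius}.\qed

\section{Calculation of the variance}\label{sec: variance}

Two deterministic statements remain: the limit \eqref{eqn: trace S}, and the equality of \eqref{eqn: Sigma series} and \eqref{eqn: Sigma contour}. For $l=1$, \eqref{eqn: trace S} holds because $s_{ii}=w(0)/c$. Fix $l\geq2$. The integrands in the next two subsections are bounded and almost everywhere continuous, so their Riemann sums converge.

\subsection{Case I: $\nu\in(0,1]$}

The sum over closed walks that gives $\tr S^{l}$ is a Riemann sum of mesh $1/c$ on $[0,n/c]^{l}$. Therefore
\begin{align*}
\frac{c}{n}\tr S^{l}\to\nu\int_{[0,1/\nu]^{l}}w_{\nu}(y_{1}-y_{2})w_{\nu}(y_{2}-y_{3})\cdots w_{\nu}(y_{l}-y_{1})\,dy_{1}\cdots dy_{l}=w_{\nu}^{(l)}(0).
\end{align*}
For the last equality, note that by periodicity the integral over $y_{2},\ldots,y_{l}$ equals $w_{\nu}^{(l)}(0)$ for every $y_{1}$.

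\subsection{Case II: $\nu=0$}

If $lc<i\leq n-lc$, a walk of length $l$ from $i$ inside the band neither reaches the ends of $\{1,\ldots,n\}$ nor wraps around. So for these $i$, in both the periodic and the non-periodic model,
\begin{align*}
c\,(S^{l})_{ii}=\frac{1}{c^{l-1}}\sum_{\substack{j_{1},\ldots,j_{l}\in\Z\\ j_{1}+\cdots+j_{l}=0}}w\Big(\frac{j_{1}}{c}\Big)\cdots w\Big(\frac{j_{l}}{c}\Big)\to w_{0}^{(l)}(0).
\end{align*}
For the other $O(c)=o(n)$ indices, $c\,(S^{l})_{ii}=O(1)$ by \eqref{eqn: S}. Averaging over $i$ gives \eqref{eqn: trace S}.

\subsection{The covariance kernel}\label{subsec: kernel}

Let $z$ and $\bar{\eta}$ run over a circle of radius slightly larger than $1$, as in Remark \ref{rem: conventions}. For $|u|\leq1$ we have $u(z\bar{\eta}-u)^{-2}=\sum_{l\geq1}l\,u^{l}(z\bar{\eta})^{-l-1}$ uniformly on the contours, and Cauchy's formula gives
\begin{align}\label{eqn: Cauchy}
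-\frac{1}{4\pi^{2}}\oint\!\!\oint\frac{f_{i}(z)\overline{f_{j}(\eta)}\,u}{(z\bar{\eta}-u)^{2}}\,dz\,d\bar{\eta}=\sum_{l\geq1}l\,a_{il}\overline{a_{jl}}\,u^{l}.
\end{align}
By Fourier inversion,
\begin{align}\label{eqn: inversion}
w_{\nu}^{(l)}(0)=\nu\sum_{k\in\Z}\hat{w}_{\nu}(k)^{l}\quad(\nu>0),\qquad w_{0}^{(l)}(0)=\int_{\R}\hat{w}_{0}(t)^{l}\,dt.
\end{align}
For $l=1$ this is Fej\'er's theorem, since $w$ is continuous at $0$. For $l\geq2$ the function $w_{\nu}^{(l)}$ is continuous and the convergence is absolute. Indeed $|\hat{w}_{\nu}|\leq1$, so by Plancherel's theorem both $\nu\sum_{k}|\hat{w}_{\nu}(k)|^{l}$ and $\int|\hat{w}_{0}|^{l}$ are at most $\int w^{2}$. As $\sum_{l}l|a_{il}a_{jl}|<\infty$, we may put $u=\hat{w}_{\nu}(k)$ or $u=\hat{w}_{0}(t)$ in \eqref{eqn: Cauchy} and sum over $k$, or integrate over $t$, term by term. By \eqref{eqn: inversion}, this turns \eqref{eqn: Sigma contour} into \eqref{eqn: Sigma series}. The proof of Theorem \ref{thm: main} is complete.

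\appendix
\section{}\label{sec: appendix}

It is standard that a Poincar\'e inequality forces exponential tails; see \cite[Lemma 4.4.3]{AGZ}. We include a proof of the form used in Section \ref{sec: main} to compare our hypotheses with those of \cite{Jana}.

\begin{lem}\label{lem: poincare}
Let $\xi$ be a complex random variable with $\E[|\xi|^{2}]=1$. Suppose that $\Var(g(\xi))\leq\alpha^{-1}\E[|\nabla g(\xi)|^{2}]$ for every differentiable function $g$ on $\C=\R^{2}$. Then $\E[|\xi|^{k}]\leq(C_{0}k)^{k}$ for all $k\geq2$, with $C_{0}=\sqrt{1+4/\alpha}$.
\end{lem}

\begin{proof}
Put $u_{k}=\E[|\xi|^{k}]^{1/k}$, which is non-decreasing in $k$. For $k\geq2$ the choice $g(z)=|z|^{k}$ gives
\begin{align*}
u_{2k}^{2k}\leq u_{k}^{2k}+\alpha^{-1}k^{2}u_{2k-2}^{2k-2}.
\end{align*}
By induction all moments are finite. Dividing by $u_{2k}^{2k-2}$, we get $u_{2k}^{2}\leq u_{k}^{2}+k^{2}/\alpha$. Since $u_{2}=1$, it follows that $u_{k}^{2}\leq1+k^{2}/\alpha$ when $k$ is a power of two. By monotonicity, $u_{k}^{2}\leq1+4k^{2}/\alpha$ for all $k\geq2$.
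\end{proof}

\end{document}
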